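\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathbf{c}_f}
\newcommand{\Cfm}{\mathcal{C}_f^{\mathrm{op}}}
\newcommand{\conv}{\mathrm{conv}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\newtheorem*{mainthm}{Theorem \ref{main}}
\newtheorem*{propA}{Proposition \ref{crossing}}
\newtheorem*{propB}{Proposition \ref{strings}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Kostant convexity for affine buildings by wall crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hitzelberger's convexity theorem, which compares two retractions of a thick affine building onto an apartment, one centered at an alcove and one at infinity. We move the center from the alcove to infinity, one wall at a time. Each step enlarges the image by its fold along that wall. Crossing the walls of one simple root last shows that the final image contains whole root strings, and the theorem follows. The proof uses no representation theory, folded galleries or root operators.
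\end{abstract}

\maketitle

\section{Introduction}

Consider a symmetric space $G/K$ of noncompact type, a maximal flat through its base point, the Weyl group $W$ of this flat and the Iwasawa projection $\pi$ onto it.

\begin{thm*}[Kostant \cite{Kostant}]
For every point $x$ of the flat, $\pi$ maps the orbit $K.x$ onto $\conv(W.x)$.
\end{thm*}

Hitzelberger \cite{H} found the corresponding statement for thick affine buildings. Such a building need not have any automorphisms, so both the orbit and the projection are expressed by retractions. In this note we derive her theorem directly from the axioms for the Weyl distance.

\subsection*{The main result}
Let $A$ be an apartment of a thick affine building $X$, with a special vertex $0$ as origin. Write $W$ for the spherical Weyl group and $Q$ for the co-root lattice. Let $r\colon X\to A$ be the retraction centered at the fundamental alcove $\fa$, and $\rho\colon X\to A$ the one centered at the chamber at infinity opposite the fundamental Weyl chamber.

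\begin{mainthm}[Hitzelberger]
Every special vertex $x$ of $A$ satisfies
$$\rho(r^{-1}(W.x))=\conv(W.x)\cap(x+Q).$$
\end{mainthm}

Put $Y=r^{-1}(W.x)$, and let $r_c$ be the retraction centered at an arbitrary alcove $c$ of $A$. The set $r_c(Y)$ equals $W.x$ for $c=\fa$, and it equals $\rho(Y)$ when $c$ is far out in the antidominant direction. The first of our two propositions says what happens in between. Here $f_H$ folds $A$ along the wall $H$ onto the side of $\fa$.

\begin{propA}
If the step from $c$ to an adjacent alcove $c'$ crosses the wall $H$ away from $\fa$, then for all $y\in Y$
$$r_{c'}(y)\in\{r_c(y),\,f_H(r_c(y))\}\subseteq r_{c'}(Y).$$
\end{propA}

For a tree, with $\fa=[0,1]$ and $x=n\geq0$, this is already the theorem. We start from $\{-n,n\}$, and folding $-n$ at the walls $-1,-2,\dots$ adds $n-2,n-4,\dots$. In higher rank we are free to choose the route of the center. Given a simple root $\alpha$, we first go far out parallel to the wall of $\alpha$. After that only the walls parallel to this one matter, and the computation is the one for the tree.

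\begin{propB}
The set $\rho(Y)$ lies in $\conv(W.x)\cap(x+Q)$. If it contains $\nu$, then it contains $\nu+j\alpha^\vee$ for all simple roots $\alpha$ and integers $0\le j\le-\langle\alpha,\nu\rangle$.
\end{propB}

A textbook argument on root strings then finishes the proof.

The earlier proofs keep the center fixed and study the images of galleries. In \cite{H} the minimal galleries of $X$ are shown to retract to positively folded galleries, every positively folded gallery is lifted back to $X$, and the endpoints are found from the character formula of Gaussent and Littelmann \cite{GL}. C.~Schwer \cite{Schwer} also determines these endpoints by representation theory. The most elementary proof we know, and the closest to ours, is due to Parkinson and Ram \cite{PR}; it was adapted to non-discrete buildings in \cite{H2}. They keep the passage to folded galleries and back, and construct the required gallery by applying root operators along a reduced word for the longest element of $W$.

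Like Parkinson and Ram, we climb from the antidominant point along simple root strings. But we need no gallery model in which to do so. Proposition~\ref{crossing} replaces the folding, the lifting and the root operators, and it gives both inclusions. Their construction also yields a gallery of maximal dimension, which the convexity theorem does not require and which we do not recover.

\subsection*{An application}
For a group with an affine $BN$-pair and an Iwasawa decomposition $G=UTK$, the theorem becomes the criterion
$$Ut'K\cap KtK\neq\emptyset\iff t'.0\in\conv(W.(t.0))\qquad(t,t'\in T),$$
as observed in \cite{H}. The forward implication goes back to Bruhat and Tits \cite{BT}. For $p$-adic groups the converse is a positivity property of the Satake isomorphism; see Rapoport \cite{Rapoport} and Haines \cite{Haines}.

\subsection*{Organization of the paper}
Section~\ref{prelim} fixes notation and proves three standard lemmas. The two propositions and the theorem are proved in Section~\ref{mainsec}, and Section~\ref{appl} derives the statement about groups.

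\section{Preliminaries and notation}\label{prelim}

Throughout, $X$ is a simplicial affine building which is \emph{thick}: each panel lies in at least three alcoves. It need not be locally finite. Our general references are \cite{AB,Bourbaki}.

\subsection*{Alcoves and walls}
We regard $A$ as a Euclidean vector space with origin $0$. There is a reduced root system $R\subset A$ such that the walls of $A$ are the hyperplanes
$$H_{\beta,k}=\{v\in A:\langle\beta,v\rangle=k\},\qquad\beta\in R,\ k\in\Z.$$
Let $B\subseteq R^+$ be the simple and the positive roots, and $(\omega_\alpha)_{\alpha\in B}$ the basis dual to $B$. The fundamental alcove $\fa$ is given by $0\le\langle\beta,v\rangle\le1$ for all $\beta\in R^+$, and the antidominant Weyl chamber $\Cfm$ by $\langle\beta,v\rangle\le0$ for all $\beta\in R^+$. A minimal gallery between two alcoves of $A$ crosses exactly the walls separating them, each once.

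The co-roots $\beta^\vee=2\beta/\langle\beta,\beta\rangle$ span the lattice $Q=Q(R^\vee)$, and the affine Weyl group is $W^a=W\ltimes Q$. Its Coxeter generators are the reflections in the walls of $\fa$, and $\ell$ denotes its length function. The special vertices are the points on which all roots take integer values. Translation by such a point permutes the alcoves. If $x$ is special, the vertices of $A$ of the same type as $x$ form the set $W^a.x=x+Q$.

For a wall $H$, the \emph{fold} $f_H\colon A\to A$ is the identity on the half apartment containing $\fa$ and the reflection in $H$ on the other half. Write $H=H_{\beta,k}$ with signs chosen so that $\langle\beta,\cdot\rangle\ge k$ on $\fa$. Then $k\le0$, and
\begin{equation}\label{fold}
f_H(v)=v+\max\{0,\,k-\langle\beta,v\rangle\}\,\beta^\vee.
\end{equation}

\subsection*{The Weyl distance}
Two alcoves $a,e$ of $X$ have a Weyl distance $\delta(a,e)=\delta(e,a)^{-1}\in W^a$, which is $1$ only for $a=e$. On $A$ it is given by $\delta(g\fa,h\fa)=g^{-1}h$. For a Coxeter generator $s$, the \emph{$s$-neighbors} of $a$ are the other alcoves containing its panel of type $s$. We use the following axioms \cite[Section 4.8 and Definition 5.1]{AB}. If $\delta(a,e)=v$, then every $s$-neighbor $a'$ of $a$ has $\delta(a',e)\in\{sv,v\}$. The value $sv$ occurs for some $a'$, and for every $a'$ if $\ell(sv)>\ell(v)$.

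\begin{lemma}\label{panel}
Let $v=\delta(a,e)$. As $a'$ runs through the $s$-neighbors of $a$, the set of values of $\delta(a',e)$ is $\{sv\}$ if $\ell(sv)>\ell(v)$, and $\{sv,v\}$ otherwise.
\end{lemma}

\begin{proof}
We only have to show that $v$ occurs when $\ell(sv)<\ell(v)$. Choose $a'$ with $\delta(a',e)=sv$ and, by thickness, a third alcove $a''$ on the same panel. It is an $s$-neighbor of $a'$, so $\delta(a'',e)=s\cdot sv=v$.
\end{proof}

\begin{lemma}\label{triangle}
For alcoves $b,c$ of $X$ and $w\in W^a$, the set
$$\{\delta(e,c): e \text{ an alcove with }\delta(e,b)=w\}$$
depends only on $w$ and $\delta(b,c)$.
\end{lemma}

\begin{proof}
We use induction on $\ell(w)$. For $w=1$ the set is $\{\delta(b,c)\}$. If $\ell(sw)>\ell(w)$, the alcoves $e'$ with $\delta(e',b)=sw$ are exactly the $s$-neighbors of the alcoves $e$ with $\delta(e,b)=w$. So the set for $sw$ arises from the set for $w$ by replacing each element $v$ with the values listed in Lemma~\ref{panel}.
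\end{proof}

\subsection*{Retractions}
The retraction $r_c\colon X\to A$ centered at an alcove $c=g\fa$, $g\in W^a$, is the type preserving simplicial map given on alcoves by
\begin{equation}\label{retr}
r_c(e)=g\,\delta(c,e)\,\fa.
\end{equation}
On an apartment $A'\supset c$ it is the isomorphism $A'\to A$ fixing $A\cap A'$. We put $r=r_{\fa}$.

Every vertex $y$ of $X$ lies in an apartment $A'$ that contains a sub-Weyl chamber $C_y$ of $\Cfm$, and on $A'$ the retraction $\rho$ is by definition the isomorphism $A'\to A$ fixing $A\cap A'$; see \cite[Section 11.7]{AB}. Hence
\begin{equation}\label{far}
\rho(y)=r_c(y)\quad\text{for all alcoves }c\subset C_y.
\end{equation}

\subsection*{Convexity and root strings}
Write $\nu\le\mu$ if $\mu-\nu$ is a nonnegative integer combination of simple co-roots. Fix a special vertex $x$ of $A$, let $x^-$ be the point of $W.x$ in $\Cfm$, and put
$$P=\conv(W.x),\qquad\Pi=P\cap(x+Q),\qquad\Pi'=\{\mu: x^-\le w\mu\text{ for all }w\in W\}.$$
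Here $\conv$ is the Euclidean convex hull. In \cite{H} the hull is cut out by dual half apartments, which leads to the set $\Pi'$. We have $x^-\le wx$ for all $w\in W$ \cite[VI, \S1.6]{Bourbaki}, so $x^-\le\mu$ for all $\mu\in\Pi$. Since $\Pi$ is $W$-invariant, this gives $\Pi\subseteq\Pi'$. Our proof will show that the two sets are equal, so it covers both descriptions.

\begin{definition}
A set $\Omega$ of special vertices of $A$ is \emph{string closed} if $\nu+j\alpha^\vee\in\Omega$ for all $\nu\in\Omega$, all $\alpha\in B$ and all integers $j$ with $0\le j\le-\langle\alpha,\nu\rangle$.
\end{definition}

The next proof is the usual one for saturated sets of weights \cite[Section 13.4]{Humphreys}.

\begin{lemma}\label{saturated}
A string closed set $\Omega$ that contains $x^-$ contains $\Pi'$.
\end{lemma}

\begin{proof}
First let $\mu\in\Pi'\cap\Cfm$. Among the finitely many $\nu\in\Omega$ with $x^-\le\nu\le\mu$ choose a maximal one, and write $\mu-\nu=\sum_{\alpha\in B}n_\alpha\alpha^\vee$. If $\nu\ne\mu$, then $\sum n_\alpha\langle\alpha^\vee,\mu-\nu\rangle=\|\mu-\nu\|^2>0$. So some $\alpha$ has $n_\alpha>0$ and $\langle\alpha,\nu\rangle<\langle\alpha,\mu\rangle\le0$. Then $\nu+\alpha^\vee\in\Omega$ and $\nu+\alpha^\vee\le\mu$, against maximality. Thus $\mu\in\Omega$.

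Any other $\mu\in\Pi'$ has $j=\langle\alpha,\mu\rangle>0$ for some $\alpha\in B$. Its reflection $\nu=\mu-j\alpha^\vee$ is smaller than $\mu$, so $\nu\in\Omega$ by induction along $\le$ in the finite orbit $W.\mu$. As $-\langle\alpha,\nu\rangle=j$, we get $\mu\in\Omega$.
\end{proof}

\section{The main result}\label{mainsec}

We keep the notation above and put $Y=r^{-1}(W.x)$, a set of vertices of $X$.

\begin{thm}\label{main}
For every special vertex $x$ in an apartment $A$ of a thick affine building,
$$\rho(r^{-1}(W.x))=\conv(W.x)\cap(x+Q)=\Pi'.$$
\end{thm}

We deduce this from two propositions.

\begin{prop}\label{crossing}
Let $c,c'$ be adjacent alcoves of $A$, and suppose that the wall $H$ between them separates $c'$ from $\fa$. Then for all $y\in Y$
$$r_{c'}(y)\in\{r_c(y),\,f_H(r_c(y))\}\subseteq r_{c'}(Y).$$
\end{prop}

\begin{prop}\label{strings}
The set $\rho(Y)$ is contained in $\Pi$ and is string closed.
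\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Both retractions fix $x^-$, so $x^-\in\rho(Y)$. Proposition~\ref{strings} and Lemma~\ref{saturated} give $\rho(Y)\subseteq\Pi\subseteq\Pi'\subseteq\rho(Y)$.
\end{proof}

\begin{rem}
Lemmas~\ref{panel} and~\ref{triangle} are the familiar multiplication rule of the Iwahori--Hecke algebra with the coefficients forgotten; compare \cite{APV,Parkinson}. Proposition~\ref{crossing} reads this rule as a statement about the center of a retraction. Graeber and P.~Schwer \cite{GS} give related recursions for the end alcoves of folded galleries, with orientations coming from infinity. The retraction $r_b$ used below is a finite stand-in for a chimney retraction \cite{MST}. No result of these papers is needed here.
\end{rem}

We turn to the proofs of the propositions.

\begin{proof}[Proof of Proposition \ref{crossing}]
Write $c=g\fa$ and $c'=gs\fa$, so that the reflection in $H$ is $\sigma=gsg^{-1}$. For $u\in W^a$, the gallery distances from $gu\fa$ to $c$ and to $c'$ are $\ell(u)$ and $\ell(su)$. Hence $\ell(su)>\ell(u)$ exactly when $gu\fa$ lies on the side of $H$ that contains $c$ and $\fa$.

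Choose an alcove $e$ containing $y$, and put
$$v=\delta(c,e),\qquad D=\{\delta(a,e): a\text{ an $s$-neighbor of }c\}.$$
By Lemma~\ref{panel}, $D=\{sv\}$ if $r_c(e)=gv\fa$ lies on the side of $\fa$, and $D=\{sv,v\}$ otherwise. Now $gs\cdot sv\fa=r_c(e)$ and $gs\cdot v\fa=\sigma(r_c(e))$. So in both cases
\begin{equation}\label{two}
\{gsu\fa:u\in D\}=\{r_c(e),\,f_H(r_c(e))\}.
\end{equation}
Since $\delta(c',e)\in D$, formula \eqref{retr} shows that $r_{c'}(e)$ belongs to this set.

Conversely, let $a$ be any $s$-neighbor of $c$. As $\fa$ and $c$ lie on the same side of $H$, Lemma~\ref{panel} gives $\delta(a,\fa)=s\,\delta(c,\fa)=\delta(c',\fa)$. Lemma~\ref{triangle}, applied to the pairs $(\fa,a)$ and $(\fa,c')$, provides an alcove $e'$ with
$$\delta(e',\fa)=\delta(e,\fa)\quad\text{and}\quad\delta(e',c')=\delta(e,a).$$
By \eqref{retr} we have $r(e')=r(e)$ and $r_{c'}(e')=gs\,\delta(a,e)\,\fa$. So each alcove in \eqref{two} equals $r_{c'}(e')$ for some $e'$ with $r(e')=r(e)$.

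Retractions and folds preserve types. In particular, the vertex of $e'$ of the same type as $y$ lies in $Y$. Passing from each alcove to its vertex of that type gives both assertions.
\end{proof}

Fix an integer $N\geq 0$ with $|\langle\beta,v\rangle|\le N$ for all $\beta\in R$ and $v\in P$. Call an alcove of $A$ \emph{$\beta$-deep} if $\langle\beta,\cdot\rangle\le-N$ on it, and \emph{deep} if it is $\beta$-deep for all $\beta\in R^+$. A wall $H_{\beta,k}$ separating two $\beta$-deep alcoves has $k<-N$ and therefore misses $P$.

\begin{lemma}\label{bound}
Let $c,c',d$ be alcoves of $A$.
\begin{enumerate}
\item[(a)] We have $r_c(Y)\subseteq\Pi$.
\item[(b)] If all walls separating $c$ from $c'$ miss $P$, then $r_c=r_{c'}$ on $Y$.
\item[(c)] If $d$ is deep, then $r_d=\rho$ on $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\nu\in\Pi$. Since $k\le0$ in \eqref{fold}, the point $f_H(\nu)$ lies on the segment from $\nu$ to its reflection $\nu-\langle\beta,\nu\rangle\beta^\vee\in P$, as was also noted in \cite{H}. It lies in $\nu+Q$ as well. So every fold maps $\Pi$ into itself. Now start from $r(Y)=W.x$ and apply Proposition~\ref{crossing} along a minimal gallery from $\fa$ to $c$.

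(b) Using a minimal gallery we may assume that $c$ and $c'$ are adjacent, and by symmetry that they are as in Proposition~\ref{crossing}. The set $P$ misses $H$ and contains $0$, the barycenter of $W.x$. So it lies on the side of $\fa$, and $f_H$ fixes it pointwise. The claim follows from (a) and Proposition~\ref{crossing}.

(c) Given $y\in Y$, choose a deep alcove $c\subset C_y$. Then $\rho(y)=r_c(y)=r_d(y)$ by \eqref{far} and (b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{strings}]
Parts (a) and (c) of Lemma~\ref{bound} give $\rho(Y)\subseteq\Pi$. Let $\nu=\rho(y)$ with $y\in Y$, let $\alpha\in B$, and let $j$ be an integer with $0\le j\le-\langle\alpha,\nu\rangle$. Consider the alcoves
$$b=\fa-(N+1)\sum_{\gamma\in B\setminus\{\alpha\}}\omega_\gamma,\qquad d=b-(N+1)\,\omega_\alpha.$$
Every positive root $\beta\neq\alpha$ involves a simple root other than $\alpha$, so both alcoves are $\beta$-deep. The values of $\langle\alpha,\cdot\rangle$ lie in $[0,1]$ on $b$ and in $[-N-1,-N]$ on $d$. In particular $d$ is deep, and $r_d=\rho$ on $Y$.

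Move the center $c$ along a minimal gallery from $b$ to $d$. It crosses the walls $H_{\alpha,0},H_{\alpha,-1},\dots,H_{\alpha,-N}$, each away from $\fa$. Every other wall it crosses misses $P$, and by Lemma~\ref{bound}(b) such a step does not change $r_c$ on $Y$. Put $\nu_0=r_b(y)\in\Pi$. The first assertion of Proposition~\ref{crossing}, together with \eqref{fold}, shows that
$$\nu=\nu_0+m\alpha^\vee\quad\text{for an integer }m\ge0.$$
By the second assertion the sets $r_c(Y)$ increase along the gallery. So they all contain $\nu_0$, and once $H_{\alpha,k}$ has been crossed they contain its fold along that wall. Hence
$$f_{H_{\alpha,k}}(\nu_0)\in r_d(Y)=\rho(Y)\quad\text{for all integers }-N\le k\le0.$$
Take $k=\langle\alpha,\nu_0\rangle+m+j$. Then $k\ge\langle\alpha,\nu_0\rangle\ge-N$ and $k=\langle\alpha,\nu\rangle+j-m\le0$. Therefore $\rho(Y)$ contains
$$f_{H_{\alpha,k}}(\nu_0)=\nu_0+(m+j)\alpha^\vee=\nu+j\alpha^\vee,$$
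as required.
\end{proof}

\section{An application}\label{appl}

We close with the translation into group theory given in \cite{H}. Let $G$ be a group with an affine $BN$-pair and $X$ its building. Then $X$ is thick, and $G$ preserves types and is transitive on pairs consisting of an apartment and an alcove in it. Let $K$ be the stabilizer of $0$, and $T$ the group of elements that stabilize $A$ and act on it by translations. Assume an Iwasawa decomposition $G=UTK$, where each element of the subgroup $U$ fixes some sub-Weyl chamber of $\Cfm$ pointwise.

\begin{thm}
Let $t,t'\in T$ and $x=t.0$. Then $Ut'K$ meets $KtK$ if and only if $t'.0\in\conv(W.x)$.
\end{thm}

\begin{proof}
For $u\in U$ the retraction $\rho$ agrees with $u^{-1}$ on $uA$. By the Iwasawa decomposition, an element $g\in G$ thus lies in $Ut'K$ exactly when $\rho(g.0)=t'.0$. So the two double cosets meet if and only if $t'.0\in\rho(K.x)$.

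By the transitivity of $G$, every vertex $y$ has $r(y)\in K.y$, and every element of $W$ is induced by an element of $K$. If $k\in K$ and $k.x\in A$, there is a type preserving isomorphism $kA\to A$ fixing $0$ and $k.x$. Composed with $k$, it gives an element of $W$ that maps $x$ to $k.x$. Thus $K.x\cap A=W.x$, and therefore $K.x=r^{-1}(W.x)$. Since $t'.0\in Q=x+Q$, Theorem~\ref{main} completes the proof.
\end{proof}

\end{document}
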